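\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hmin}{H_{\min}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Superadditivity of Measurement Channels\\ with Limited Entanglement Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical capacity of an entanglement-breaking channel has a single-letter formula both without entanglement assistance and with unlimited assistance. We show that Shor's formula for intermediate entanglement rates must be regularized, even when the channel is a measurement. Inputs entangled over two uses can beat the single-letter rate by arbitrarily many bits per use. The same holds for the quantum capacity with limited entanglement, although the unassisted quantum capacity is zero. Both results follow from an exact identity, valid at every block length, that embeds the minimum output entropy problem of an arbitrary quantum channel in the trade-off curve of a measurement.
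\end{abstract}

\section{Introduction}
Suppose that a sender communicates through a channel that measures its input and hands the outcome to the receiver. Such a channel is entanglement breaking. Shor \cite{ShorEB} proved that entangling the inputs of different uses cannot raise the classical capacity of any entanglement-breaking channel. If sender and receiver share unlimited entanglement, the capacity may be much larger, but inputs entangled across uses are again unnecessary \cite{BSST}.

What happens if they share only $E$ ebits per channel use? The capacity is then the regularization of a trade-off formula, also due to Shor \cite{ShorLimited}. For entanglement-breaking channels the regularization can be dropped at both ends of the curve. To our knowledge, it has remained open whether it can be dropped in between. We show that it cannot.

The mechanism is easy to describe. Let the measuring device pass one input through a quantum channel $\Phi$, and then make a Bell measurement on the result and a second input. If the second input is half of a shared maximally entangled pair, the output of $\Phi$ is teleported \cite{Teleport} to the receiver. Any advantage that entangled inputs have for $\Phi$ then survives the measurement. The difficulty lies in the converse, since the sender need not cooperate. She may spend her ebits on the input of $\Phi$, or entangle the two inputs with each other, and either choice could outweigh the advantage. We therefore give the device $m$ auxiliary inputs. It teleports through one of them, chosen at random, and measures the rest in random bases. We prove that, over an explicit range of prices for entanglement, no departure from the teleportation strategy pays.

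The trade-off is known to be single-letter for erasure and dephasing channels \cite{HW} and for all Hadamard channels \cite{BHTW}. The closest earlier work is that of Zhu, Zhuang and Shor \cite{ZZS}, continued in \cite{ZZHS}. They construct a channel whose unassisted capacity is additive but whose trade-off is not. Their channel lets the sender select Hastings' channel \cite{Hastings} as one of its branches, so it is not entanglement breaking. For entanglement-breaking channels, Pereg \cite{Pereg} obtained a single-letter region in a different intermediate model, where assistance is unlimited but may fail. Grudka and Horodecki \cite{GH} found non-additivity for entanglement-breaking channels with several senders. Testing a random sample of shared pairs to certify the rest is an idea from quantum key distribution \cite{LC}.

Section~\ref{sec:def} gives the definitions. Section~\ref{sec:classical} proves the embedding and combines it with Wang's unbounded violation of minimum output entropy additivity \cite{Wang}. It also shows that superadditivity can set in at arbitrarily small entanglement rates. Section~\ref{sec:quantum} treats quantum communication, and Section~\ref{sec:conclusion} states what remains open.

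\section{Definitions}\label{sec:def}
All systems are finite dimensional, $|A|$ is the dimension of $A$, and $\log$ has base two. We write $H$ for von Neumann entropy. We use freely that conditioning does not increase entropy (strong subadditivity) and that a classical system has nonnegative conditional entropy. A \emph{measurement channel} has the form
\[
\Mc(\rho)=\sum_y \tr(M_y\rho)\,|y\rangle\langle y|
\]
for a POVM $\{M_y\}$ with finitely many outcomes.

\subsection{Classical communication with limited entanglement}
Let $\Nc$ be a channel from $A$ to $B$. An \emph{$n$-letter ensemble} consists of a classical variable $X$ and pure states $\psi^x_{RA^n}$, where $R$ is a reference system. Apply $\Nc^{\otimes n}$ to $A^n$ and set
\[
C^{(n)}(\Nc,E)=\frac1n\sup\{I(XR;B^n): H(R|X)\le nE\}.
\]
The classical capacity with $E$ shared ebits per use is $C(\Nc,E)=\sup_n C^{(n)}(\Nc,E)$ \cite{ShorLimited}. Mixing two ensembles shows that $C^{(n)}$ is concave in $E$.

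\subsection{Quantum communication with limited entanglement}
With the supremum over all $n$-letter ensembles, set
\begin{multline*}
Q^{(n)}(\Nc,E)=\frac1n\sup\min\big\{\tfrac12 I(XR;B^n),\\
nE-H(R|B^nX)\big\}.
\end{multline*}
The quantum capacity with $E$ shared ebits per use is $\sup_n Q^{(n)}(\Nc,E)$ \cite{DHW,HW}.

\subsection{Output entropy with a price on entanglement}
For a channel $\Phi$ from $A$ to $B$, let $\Hmin(\Phi)=\min_\rho H(\Phi(\rho))$. For $0\le s\le1$, let
\[
F_s(\Phi)=\min_{\psi_{RA}\ \mathrm{pure}}\big[H(B|R)+sH(R)\big].
\]
Write $h_n=\Hmin(\Phi^{\otimes n})/n$. Then
\begin{equation}\label{eq:F}
h_n-(1-s)\log|A|\le \tfrac1n F_s(\Phi^{\otimes n})\le h_n.
\end{equation}
For the upper bound, take $R$ trivial. For the lower bound, write the objective as $H(B^nR)-(1-s)H(R)$ and use $H(R)\le n\log|A|$. The term $H(B^nR)$ is the entropy of the environment of $\Phi^{\otimes n}$. This is a concave function of the state on $A^n$, and it equals the output entropy when that state is pure. Hence it is at least $nh_n$.

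\section{Classical communication}\label{sec:classical}
\subsection{Embedding a channel in a measurement}
Fix a channel $\Phi$ from $A$ to $B$, an integer $m\ge2$ and a prime $d\ge\max\{3,|B|\}$. Enlarge $B$ to $\mathbb{C}^d$, which changes no entropy. Since $d$ is prime, $\mathbb{C}^d$ has $d+1$ mutually unbiased bases \cite{WF}. Fix such a family. A \emph{random basis} will mean a uniformly chosen member of it.

The channel $\Mc$ has input $AC_1\cdots C_m$, where each \emph{block} $C_j$ has dimension $d$. It acts as follows.
\begin{itemize}
\item It draws $J$ uniformly from $[1:m]$.
\item It \emph{tests} each block $C_j$, $j\ne J$, by measuring it in an independent random basis $\Theta_j$. The outcome is $K_j\in\mathbb{Z}_d$.
\item It applies $\Phi$ to $A$ and measures $BC_J$ in the generalized Bell basis. The outcome is $T\in\mathbb{Z}_d^2$.
\item It outputs $Y=(J,(\Theta_j,K_j)_{j\ne J},T)$.
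\end{itemize}
The output is classical, so $\Mc$ is a measurement channel. Define
\begin{align*}
E_0&=m\log d,\\
s_0&=\Big(1+\frac{2}{m-1}+\frac{2}{\ln d-1}\Big)^{-1},\\
g_n(s)&=(1-s)E_0-\tfrac1nF_s(\Phi^{\otimes n}).
\end{align*}

\begin{theorem}[Trade-off for classical communication]\label{thm:1}
For every $n\ge1$ and $0\le s\le s_0$,
\[
\sup_{E\ge0}\big[C^{(n)}(\Mc,E)-sE\big]=g_n(s).
\]
\end{theorem}

\textit{Remarks}
\begin{itemize}
\item The channel $\Mc$ and the range of slopes do not depend on $n$, and $s_0\to1$ as $m,d\to\infty$.
\item A measurement whose POVM elements have rank one is a Hadamard channel, so its trade-off is single-letter \cite{BHTW}. Higher rank is therefore necessary for superadditivity. Here it comes from the environment of $\Phi$.
\end{itemize}

We record the main consequence before giving the proof. Put
\[
\delta=(1-s_0)\log|A|.
\]
For fixed $\Phi$, this can be made arbitrarily small by increasing $m$ and $d$.

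\begin{corollary}[Minimum output entropy]\label{cor:1}
For every $n\ge1$,
\[
E_0-h_n\le C^{(n)}(\Mc,E_0)\le E_0-h_n+\delta.
\]
In particular, $C(\Mc,E_0)$ determines the regularized minimum output entropy $\inf_n h_n$ of $\Phi$ to within $\delta$.
\end{corollary}

The upper bound follows from Theorem~\ref{thm:1} at $s=s_0$ and \eqref{eq:F}. The lower bound follows from \eqref{eq:ach} below, with $R_0$ trivial and $\psi$ attaining $\Hmin(\Phi^{\otimes n})$.

For $n$ uses of $\Mc$ we adopt the following notation.
\begin{itemize}
\item $S$ lists the indices $J_1,\dots,J_n$ and the bases of all tested blocks. It is independent of the input and the reference.
\item $K$ lists the $n(m-1)$ test outcomes, and $W=(S,K)$.
\item $U=U_1\cdots U_n$ denotes the $n$ untested blocks.
\item $T$ lists the $n$ Bell outcomes, so that $Y^n=(S,K,T)$.
\end{itemize}
The tests act on different systems from $\Phi$ and the Bell measurements, so we may perform them first. Entropies involving $U$ refer to the state after the tests and before the Bell measurements.

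\subsection*{Proof of achievability for Theorem~\ref{thm:1}}
Take any pure state $\psi_{R_0A^n}$. Let each of the $nm$ blocks be maximally entangled with its own reference block, and let $R$ consist of $R_0$ and these reference blocks. No variable $X$ is needed.

The input blocks are maximally mixed and independent of $A^n$. Hence $(K,T)$ is uniform given $S$.

Fix a value of $Y^n$. The partners of the tested blocks are then in pure states. By teleportation, the partners of the untested blocks, together with $R_0$, are in the state $(\mathrm{id}\otimes\Phi^{\otimes n})(\psi)$, up to a unitary determined by $T$. Thus $H(R|Y^n)=H(B^nR_0)$, and
\begin{equation}\label{eq:ach}
\begin{split}
H(R)&=nE_0+H(R_0),\\
I(R;Y^n)&=nE_0-H(B^n|R_0).
\end{split}
\end{equation}
Choosing $\psi$ to attain $F_s(\Phi^{\otimes n})$ gives $I(R;Y^n)-sH(R)=ng_n(s)$.

\subsection*{Proof of converse for Theorem~\ref{thm:1}}
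We need two lemmas, whose proofs are in the Appendix. Inequality \eqref{eq:unc} is the uncertainty relation of Berta \emph{et al.} \cite{BCCRR}, averaged over pairs of bases.

\begin{lemma}\label{lem:test}
Let $C$ have dimension $d$, and let $CV$ be in any state. Let $Z$ be the outcome of measuring $C$ in an independent random basis $\Theta$. Then
\begin{align}
\log d+H(C|V)&\le 2H(Z|V\Theta),\label{eq:unc}\\
\log d-H(Z|\Theta)&\le \frac{2}{\ln d-1}\,H(Z|V\Theta).\label{eq:bias}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:bell}
Let $B^nUV$ be in any state, and let $T$ list the outcomes of Bell measurements on the pairs $B_iU_i$. Then
\[
H(T|V)\ge n\log d+H(B^n|UV).
\]
\end{lemma}

Fix an arbitrary pure state of a reference $R$ and the $n$ inputs of $\Mc$. We will show that
\begin{equation}\label{eq:key}
H(KT|RS)+sH(R)\ge n(m+1)\log d-ng_n(s).
\end{equation}
Define
\begin{align*}
L&=H(K|RS),\\
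\Delta_1&=n(m-1)\log d-H(K|S),\\
\Delta_2&=n\log d+H(U|RW).
\end{align*}
All three vanish in the achievability scheme. The quantity $L\ge0$ is the receiver's uncertainty about the tests. The first two steps bound $\Delta_1$ and $\Delta_2$ by small multiples of it.

\emph{Step 1: bias of the test outcomes.} Order the tested blocks by channel use and then by position. Let $\Theta_b$ and $K_b$ be the basis and outcome of the $b$th test. Let $P_b$ consist of $J^n$ and all earlier bases and outcomes. Later bases are independent of everything up to the $b$th test, including $R$, so
\begin{align*}
H(K|S)&=\sum_b H(K_b|\Theta_bP_b),\\
L&=\sum_b H(K_b|R\Theta_bP_b).
\end{align*}
Apply \eqref{eq:bias} with $V=R$ for each value of $P_b$. Averaging and summing over $b$ gives
\begin{equation}\label{eq:D1}
\Delta_1\le\frac{2L}{\ln d-1}.
\end{equation}

\emph{Step 2: the untested blocks.} Fix a use $i$. Let $V_i$ consist of $R$ and the indices, bases and test outcomes of all \emph{other} uses. The joint state of $V_i$ and the $m$ blocks of use $i$ does not depend on $J_i$.

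Imagine measuring all $m$ of these blocks in independent random bases $\Theta^m$, with outcomes $Z_1,\dots,Z_m$. For $\mathcal{I}\subseteq[1:m]$, put
\[
f_i(\mathcal{I})=H(Z_{\mathcal{I}}|V_i\Theta^m).
\]
This value does not depend on whether the blocks outside $\mathcal{I}$ are measured. Set
\[
a_i=f_i([1:m]),\qquad \ell_i=\frac1m\sum_{j=1}^m f_i([1:m]\setminus\{j\}).
\]
Since $J_i$ is uniform, $\ell_i$ is the entropy of the actual test outcomes of use $i$, given $R$, $S$ and all other test outcomes. The chain rule and conditioning therefore give
\begin{equation}\label{eq:ell}
\sum_{i=1}^n\ell_i\le L.
\end{equation}
Next, as in Han's inequality \cite{Han},
\begin{align*}
m(a_i-\ell_i)&=\sum_{j=1}^m H(Z_j|Z_{[1:m]\setminus\{j\}}V_i\Theta^m)\\
&\le\sum_{j=1}^m H(Z_j|Z^{j-1}V_i\Theta^m)=a_i.
\end{align*}
Rearranging,
\begin{equation}\label{eq:han}
a_i-\ell_i\le\frac{\ell_i}{m-1}.
\end{equation}
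The left side is the entropy of the outcome obtained by measuring $U_i$ in a fresh random basis, given that basis, $R$ and $W$. Hence
\begin{align}
\Delta_2&\stackrel{(a)}{\le}\sum_{i=1}^n\big[\log d+H(U_i|RW)\big]\nonumber\\
&\stackrel{(b)}{\le}2\sum_{i=1}^n(a_i-\ell_i)
\stackrel{(c)}{\le}\frac{2L}{m-1}.\label{eq:D2}
\end{align}
Here $(a)$ is subadditivity of conditional entropy, $(b)$ is \eqref{eq:unc} with $V=RW$, and $(c)$ combines \eqref{eq:ell} and \eqref{eq:han}.

\emph{Step 3: accounting for the entanglement.} Since $S$ is independent of $R$,
\begin{align*}
L&=H(K|S)+H(R|W)-H(R)\\
&=H(K|S)+H(UR|W)-H(U|RW)-H(R).
\end{align*}
Together with \eqref{eq:D1} and \eqref{eq:D2}, this gives
\[
nE_0-H(R)+H(UR|W)=L+\Delta_1+\Delta_2\le L/s_0.
\]
Since $L\ge0$ and $0\le s\le s_0$, it follows that
\begin{equation}\label{eq:account}
L+sH(R)\ge snE_0+sH(UR|W).
\end{equation}

\emph{Step 4: the Bell measurements.} We have
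\begin{align*}
&H(KT|RS)+sH(R)\\
&\quad=L+sH(R)+H(T|RW)\\
&\quad\stackrel{(a)}{\ge}snE_0+n\log d+H(B^n|URW)+sH(UR|W)\\
&\quad\stackrel{(b)}{\ge}snE_0+n\log d+F_s(\Phi^{\otimes n})\\
&\quad=n(m+1)\log d-ng_n(s).
\end{align*}
Step $(a)$ uses \eqref{eq:account} and Lemma~\ref{lem:bell} with $V=RW$. For $(b)$, note that the tests are rank-one measurements on a pure state. For each value of $W$, the state of $A^nUR$ is therefore pure. It is admissible in the definition of $F_s(\Phi^{\otimes n})$, with reference $UR$. This proves \eqref{eq:key}.

Finally, take any $n$-letter ensemble and apply \eqref{eq:key} to each of its states. Since $S$ is independent of $XR$ and $(K,T)$ takes $d^{n(m+1)}$ values,
\begin{align}
I(XR;Y^n)&=H(KT|S)-H(KT|RSX)\nonumber\\
&\le ng_n(s)+sH(R|X).\label{eq:conv}
\end{align}
This completes the proof of Theorem~\ref{thm:1}.

\subsection{Examples}
We use the following result of Wang \cite[Secs.~2.2--2.3]{Wang}, which strengthens Hastings' counterexample \cite{Hastings}. \emph{For every $G>0$ there is a finite-dimensional channel $\Phi$ with}
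\begin{equation}\label{eq:wang}
2\Hmin(\Phi)-\Hmin(\Phi\otimes\Phi)\ge G.
\end{equation}

\subsubsection{An unbounded gap}
Given $\Gamma>0$, choose $\Phi$ as in \eqref{eq:wang} with $G=2\Gamma+2$. Then choose $m$ and $d$ so that $\delta\le1$. We obtain
\begin{equation}\label{eq:choice}
h_1-h_2-\delta\ge\Gamma.
\end{equation}
Applying Corollary~\ref{cor:1} with $n=1$ and $n=2$ proves the following.

\begin{corollary}\label{cor:2}
For every $\Gamma>0$ there are a measurement channel $\Mc$ and a rate $E_0$ such that
\[
C(\Mc,E_0)\ge C^{(2)}(\Mc,E_0)\ge C^{(1)}(\Mc,E_0)+\Gamma.
\]
\end{corollary}

\subsubsection{Small entanglement rates}
Additivity at $E=0$ need not extend to any positive rate. To show this, we add a classical mode that the sender may select, a device taken from \cite{ZZS}.

\begin{corollary}\label{cor:3}
For every $\Gamma>0$ there are a measurement channel $\Mc'$ and $E_0>0$ such that, for all $0\le E\le E_0$,
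\[
C^{(2)}(\Mc',E)\ge C^{(1)}(\Mc',E)+\Gamma E/E_0.
\]
\end{corollary}

\begin{IEEEproof}
Take $\Mc$ satisfying \eqref{eq:choice}, and put $c=g_1(s_0)$. Since $0\le C^{(1)}(\Mc,E)\le(m+1)\log d$, Theorem~\ref{thm:1} gives $0\le c\le(m+1)\log d$. Choose a random variable $N$ on $\mathbb{Z}_d^{m+1}$ with $H(N)=(m+1)\log d-c$.

The channel $\Mc'$ has one more input register, which it first measures in a basis labeled by $\{*\}\cup\mathbb{Z}_d^{m+1}$. On outcome $*$ it acts as $\Mc$. On any other outcome $v$, it draws $S$ as before and outputs $S$ and $(K,T)=v+N$, with fresh independent noise $N$.

Consider any pure state of $R$ and one input of $\Mc'$. Conditioning on the outcome of the new register leaves a pure state, and on average it does not increase $H(KT|RS)+s_0H(R)$. For each outcome this quantity is at least $(m+1)\log d-c$: by \eqref{eq:key} for $*$, and by the choice of $N$ otherwise. As in \eqref{eq:conv},
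\[
C^{(1)}(\Mc',E)\le c+s_0E.
\]
A uniform $v$ gives $C^{(2)}(\Mc',0)\ge c$. Selecting $*$ gives $C^{(2)}(\Mc',E_0)\ge E_0-h_2$. By concavity,
\begin{align*}
C^{(2)}(\Mc',E)&\ge c+\frac{E}{E_0}(E_0-h_2-c)\\
&=c+s_0E+\frac{E}{E_0}\big(F_{s_0}(\Phi)-h_2\big).
\end{align*}
By \eqref{eq:F} and \eqref{eq:choice}, $F_{s_0}(\Phi)-h_2\ge\Gamma$.
\end{IEEEproof}

\section{Quantum communication}\label{sec:quantum}
A measurement channel has $Q^{(n)}(\Mc,0)=0$ for every $n$, because $H(R|Y^nX)\ge0$ when $Y^nX$ is classical. With shared entanglement it can transmit quantum information. For our channel, the same function $g_n$ governs this trade-off.

\begin{theorem}[Trade-off for quantum communication]\label{thm:2}
For every $n\ge1$ and $0\le s\le s_0$,
\[
\sup_{E\ge0}\big[(2-s)Q^{(n)}(\Mc,E)-sE\big]=g_n(s).
\]
\end{theorem}

\textit{Achievability}: Use the state leading to \eqref{eq:ach}, and set
\begin{equation}\label{eq:qach}
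Q=\frac{nE_0-H(B^n|R_0)}{2n},\qquad E=Q+\frac{H(B^nR_0)}{n}.
\end{equation}
Both terms in the definition of $Q^{(n)}$ equal $nQ$, so $Q^{(n)}(\Mc,E)\ge Q$. Moreover,
\[
(2-s)Q-sE=(1-s)E_0-\frac{H(B^n|R_0)+sH(R_0)}{n}.
\]
This equals $g_n(s)$ when $\psi$ attains $F_s(\Phi^{\otimes n})$.

\textit{Converse}: Take an ensemble and a number $Q$ with $2nQ\le I(XR;Y^n)$ and $nQ\le nE-H(R|Y^nX)$. We have
\begin{align*}
H(R|X)&=I(R;Y^n|X)+H(R|Y^nX)\\
&\le I(XR;Y^n)+n(E-Q).
\end{align*}
Substituting in \eqref{eq:conv} gives
\[
(1-s)I(XR;Y^n)\le ng_n(s)+sn(E-Q).
\]
The left side is at least $2(1-s)nQ$. Hence $(2-s)Q-sE\le g_n(s)$, as required.

\begin{corollary}\label{cor:4}
For every $\Gamma>0$ there are a measurement channel $\Mc$ and a rate $E_1$ such that
\[
Q^{(2)}(\Mc,E_1)\ge Q^{(1)}(\Mc,E_1)+\Gamma/2.
\]
\end{corollary}

\begin{IEEEproof}
Take $\Mc$ satisfying \eqref{eq:choice}, and put $E_1=(E_0+h_2)/2$ and $Q_1=(E_0-h_2)/2$. Use \eqref{eq:qach} with $n=2$, $R_0$ trivial and $\psi$ attaining $\Hmin(\Phi\otimes\Phi)$. This gives $Q^{(2)}(\Mc,E_1)\ge Q_1$. By Theorem~\ref{thm:2} and \eqref{eq:F},
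\begin{align*}
(2-s_0)Q^{(1)}(\Mc,E_1)&\le s_0E_1+(1-s_0)E_0-h_1+\delta\\
&=(2-s_0)Q_1-(h_1-h_2-\delta).
\end{align*}
Now apply \eqref{eq:choice} and $2-s_0\le2$.
\end{IEEEproof}

\textit{Remark:} It is stated in \cite{ZZS} that additivity of the unassisted quantum capacity implies additivity at every entanglement rate, because the quantum rate grows with slope one in $E$. That reasoning covers only the initial linear part of the curve. Corollary~\ref{cor:4} shows that the implication fails in general.

\section{Conclusion and future directions}\label{sec:conclusion}
With limited entanglement assistance, neither the classical nor the quantum single-letter formula gives the capacity of an entanglement-breaking channel. Both can fall short by an arbitrarily large amount for a measurement. By Corollary~\ref{cor:1}, approximating the assisted classical capacity of measurements is at least as hard as approximating the regularized minimum output entropy of general channels.

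Our gaps are additive, and we do not obtain a large ratio. With a bounded number of uses, an unbounded ratio is impossible: every measurement channel satisfies
\[
C^{(n)}(\Mc,E)\le C^{(1)}(\Mc,nE)\le nC^{(1)}(\Mc,E).
\]
Indeed, $I(XR;Y^n)\le\sum_i I(XY^{i-1}R;Y_i)$. Given $XY^{i-1}$, decompose the state of $R$ and the $i$th input into pure states. This yields a one-letter ensemble with entanglement at most $nE$ and mutual information at least the $i$th summand. The second inequality follows from concavity. Whether $C/C^{(1)}$ is bounded over all measurement channels remains open. It would also be useful to have a small example that does not rely on a violation of minimum output entropy additivity.

\appendix
\subsection{Proof of Lemma~\ref{lem:test}}
For two mutually unbiased bases with outcomes $Z_\theta$ and $Z_{\theta'}$, the uncertainty relation of \cite{BCCRR} states that
\[
H(Z_\theta|V)+H(Z_{\theta'}|V)\ge\log d+H(C|V).
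\]
Averaging over pairs $\theta\ne\theta'$ gives \eqref{eq:unc}.

For \eqref{eq:bias}, let $\rho$ be the state of $C$, with eigenvalues $\lambda_k$, and let $p_\theta$ be the outcome distribution in basis $\theta$. Put $v=\sum_k(\lambda_k-1/d)^2$. For each basis, consider the traceless matrices diagonal in it. These $d+1$ spaces have dimension $d-1$ and are mutually orthogonal in the Hilbert--Schmidt inner product. Hence they span all traceless matrices, and
\[
\sum_\theta\sum_z\big(p_\theta(z)-1/d\big)^2=v.
\]
Relative entropy in nats is at most the $\chi^2$-divergence, so
\begin{equation}\label{eq:app1}
(\ln2)\big(\log d-H(Z|\Theta)\big)\le\frac{d}{d+1}\,v\le v.
\end{equation}
Let $\varphi(t)=t\ln t-t+1$. By Taylor's formula,
\[
\frac{\varphi(t)}{(t-1)^2}=\int_0^1\frac{1-u}{1+u(t-1)}\,du,
\]
which is nonincreasing in $t$. For $0\le t\le d$ we therefore have
\[
\varphi(t)\ge\frac{\varphi(d)}{(d-1)^2}(t-1)^2\ge\frac{\ln d-1}{d}(t-1)^2.
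\]
It follows that
\begin{equation}\label{eq:app2}
(\ln2)\big(\log d-H(C)\big)=\frac1d\sum_k\varphi(d\lambda_k)\ge(\ln d-1)v.
\end{equation}
Combine \eqref{eq:app1} and \eqref{eq:app2} with the Araki--Lieb inequality $-H(C)\le H(C|V)$ to obtain
\[
\log d-H(Z|\Theta)\le\frac{\log d+H(C|V)}{\ln d-1}.
\]
Now \eqref{eq:unc} gives \eqref{eq:bias}.

\subsection{Proof of Lemma~\ref{lem:bell}}
Let $\rho$ be the state of $B^nUV$, and let $\sigma=d^{-n}I_{B^n}\otimes\rho_{UV}$. Then
\[
D(\rho\|\sigma)=n\log d-H(B^n|UV).
\]
Every vector $|\beta_t\rangle$ of the product Bell basis has maximally mixed marginal on $U$, so $\langle\beta_t|\sigma|\beta_t\rangle=d^{-2n}\rho_V$. The measurement thus maps $\sigma$ to $d^{-2n}I_T\otimes\rho_V$. Monotonicity of relative entropy gives
\[
2n\log d-H(T|V)\le n\log d-H(B^n|UV),
\]
which is the claim.

\end{document}
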